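\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ka}{\kappa}
\newcommand{\bdk}{\boldsymbol{k}}
\newcommand{\bdr}{\boldsymbol{r}}
\newcommand{\bdS}{\boldsymbol{S}}
\newcommand{\bdxi}{\boldsymbol{\xi}}
\newcommand{\bdsig}{\boldsymbol{\sigma}}
\newcommand{\Tkqr}{\mathcal T_{k\textup{-qr}}}
\newcommand{\Tkqrph}{\mathcal T_{k\textup{-qr,ph}}}
\newcommand{\contTm}{\mathcal{C}^{\bT^m}}
\newcommand{\pconv}[1]{\operatorname{hull}_{\operatorname{pol}}(#1)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A kernel estimate for $\bT^m$-invariant Toeplitz algebras:\\
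A short route to their Gelfand theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the commutative Banach algebras generated on a weighted Bergman
space over the unit ball by the $k$-quasi-radial Toeplitz operators and one
further Toeplitz operator for each block of variables. Rodriguez Rodriguez
recently determined their maximal ideal spaces and Gelfand transforms for
symbols that are continuous in the angular variables. We give a short,
self-contained proof of this theorem under the same hypotheses. One elementary
estimate for the kernel $\langle\xi,\eta\rangle^d$ on a sphere both produces
the characters and shows that there are no others. The proof needs no compact
perturbations, Toeplitz exact sequence, Calkin algebra or local quotient
algebras.
\end{abstract}

\section{Introduction}

For $\lambda>-1$, let $v_\lambda$ be the probability measure on the unit ball
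$\bB^n\subset\bC^n$ with density proportional to $(1-|z|^2)^\lambda$. The
holomorphic functions in $L^2(\bB^n,v_\lambda)$ form the weighted Bergman space
$\cA^2_\lambda(\bB^n)$, and each $a\in L^\infty(\bB^n)$ defines a Toeplitz
operator $T_a$ on it by
\[
\langle T_ag,h\rangle=\int_{\bB^n}a\,g\,\overline h\,dv_\lambda,
\qquad g,h\in\cA^2_\lambda(\bB^n).
\]

Split the variables into $m$ blocks. The symbols that depend only on the norms
of the blocks, called $k$-quasi-radial, give a commutative $C^*$-algebra
$\Tkqr$. Vasilevski \cite{V10} found that certain non-normal Toeplitz operators
can be adjoined to it without losing commutativity. The Gelfand theory of such
Banach algebras was developed in \cite{BV13,BV15,RR22}, among other works, for
adjoined symbols that are independent of the radii. Quiroga-Barranco \cite{Q21}
showed that
\[
\Tkqrph=\cB(\Tkqr,T_{c_1},\ldots,T_{c_m})
\]
is commutative whenever $c_j$ is invariant under the circle in the $j$th block
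and under the full unitary group in every other block. Here $\cB$ stands for
the generated unital Banach algebra.

Assuming continuity in the angular variables, Rodriguez Rodriguez
\cite[Theorem~4.15]{RR26} proved that the maximal ideal space of this algebra is
\[
M(\Tkqrph)\cong\bigcup_{\mu\in M(\Tkqr)}
\{\mu\}\times\pconv{D_1(\mu,c_1)}\times\cdots\times\pconv{D_m(\mu,c_m)},
\]
where each $D_j(\mu,c_j)$ is the spectrum of a matrix or the range of a
continuous function on a sphere. In that proof, the inclusion $\supset$ comes
from the concentration of normalized reproducing kernels. The inclusion
$\subset$, which had been a conjecture, takes a separate and longer path. The
operators are transferred to a polyball. The exact sequence of the Toeplitz
$C^*$-algebra \cite{C73} is extended to symbols with continuous boundary values,
and essential norms and quotient norms are expressed as limits. Finally, local
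quotient algebras are identified with matrix algebras or with subalgebras of a
Calkin algebra.

The contribution of this paper is a proof of the same result,
Theorem~\ref{thm:main} below, in which that second path is unnecessary. We work
on spheres and prove the concentration estimate for the \emph{modulus} of the
reproducing kernel in place of its normalized square. This costs one more
inequality, namely \eqref{eq:L1}. In return, the estimate bounds an operator
norm through the Schur test, and it then gives both inclusions directly.

The individual ingredients have precedents. The averaged symbols of
Section~\ref{sec:inv} and their continuity in $\mu$ are due to \cite{RR26}, and
Lemma~\ref{lem:omega} restates a fact from \cite{BV13}. The construction of
characters from approximate eigenvectors follows \cite{RR22,RR26}, and the use
of a characteristic polynomial follows \cite{RR22}. The cutoff in
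\eqref{eq:cutoff} is the usual first step of local principles \cite{A68} and
also occurs in \cite{RR26}. The conclusions of Proposition~\ref{prop:kernel}
are known properties of the Berezin--Toeplitz quantization of projective space
(see \cite{BMS94,BMMP14} for general compact manifolds), where kernel
localization and the Schur test are standard tools. We prove what we need from
these works, and rely only on basic Gelfand theory and the textbook facts in
Section~\ref{sec:prelim}.

Section~\ref{sec:prelim} also fixes notation. Section~\ref{sec:inv} writes
$\bT^m$-invariant Toeplitz operators in terms of compressions on spheres.
Section~\ref{sec:alg} contains the kernel estimate and the proof of the theorem.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Grouping of variables}

Fix $\bdk=(k_1,\ldots,k_m)\in\bN^m$ with sum $n$, and write
$z=(z_{(1)},\ldots,z_{(m)})$ with $z_{(j)}\in\bC^{k_j}$. Let $S_j$ be the unit
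sphere of $\bC^{k_j}$. Spheres always carry normalized surface measure, and
$\bdsig$ is the product measure on $\bdS=S_1\times\cdots\times S_m$. Almost
every $z\in\bB^n$ is uniquely of the form
\[
z=\bdr\bdxi=(r_1\xi_1,\ldots,r_m\xi_m),\qquad
\bdxi\in\bdS,\quad \bdr\in\tau=\{\bdr\in(0,1)^m\colon|\bdr|<1\},
\]
where $|\bdr|$ is the Euclidean norm. For $\ka\in\bN_0^m$, let $\nu_\ka$ be the
probability measure on $\tau$ proportional to
\[
(1-|\bdr|^2)^\lambda\prod_{j=1}^m r_j^{2k_j+2\ka_j-1}\,d\bdr .
\]
By polar coordinates in each block, there are constants $w_\ka>0$ with
\begin{equation}
\label{eq:polar}
\bdr^{2\ka}\,dv_\lambda(\bdr\bdxi)=w_\ka\,d\nu_\ka(\bdr)\,d\bdsig(\bdxi).
\end{equation}

\subsection{Spaces of homogeneous polynomials}

Let $S$ be the unit sphere of some $\bC^k$, with measure $\sigma$. Let
$\cP_d(S)\subset L^2(S)$ consist of the homogeneous holomorphic polynomials of
degree $d$, and let $P_d$ be the orthogonal projection onto it. The monomials
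are orthogonal in $L^2(S)$, with
$\|\xi^\alpha\|^2=(k-1)!\,\alpha!/(k-1+|\alpha|)!$; see
\cite[1.4.8 and 1.4.9]{Rudin}. By the multinomial theorem, $P_d$ therefore has
the kernel
\[
K_d(\xi,\eta)=N_d\langle\xi,\eta\rangle^d,\qquad
N_d=\prod_{i=1}^{k-1}\frac{d+i}{i}.
\]
The reproducing identity $\|K_d(\cdot,\xi)\|^2=K_d(\xi,\xi)$ reads
\begin{equation}
\label{eq:moment}
\int_S|\langle\xi,\eta\rangle|^{2d}\,d\sigma(\eta)=\frac1{N_d},
\end{equation}
so $u_{d,\xi}=N_d^{1/2}\langle\,\cdot\,,\xi\rangle^d$ is a unit vector in
$\cP_d(S)$. For $f\in L^\infty(S)$, let $M_f$ be multiplication by $f$ and put
\[
A_d(f)=P_dM_f|_{\cP_d(S)},\qquad\text{so that}\qquad
\|A_d(f)\|\le\|f\|_\infty .
\]

For $\ka\in\bN_0^m$, let $H_\ka$ be the space of holomorphic polynomials on
$\bC^n$ that are homogeneous of degree $\ka_j$ in $z_{(j)}$ for each $j$. The
monomials are an orthogonal basis of the Bergman space, so
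$\cA^2_\lambda(\bB^n)=\bigoplus_\ka H_\ka$.

\subsection{Integral operators and polynomial hulls}

We use the Schur test \cite[Theorem~6.18]{Folland} in the following form. If
$L$ is continuous on $S\times S$ and $|L|$ is symmetric, then the operator on
$L^2(S)$ with kernel $L$ has norm at most
$\sup_\xi\int_S|L(\xi,\eta)|\,d\sigma(\eta)$.

The hull $\pconv{E}$ of a nonempty compact set $E\subset\bC$ consists of the
points $\zeta$ with $|p(\zeta)|\le\max_E|p|$ for every $p\in\bC[z]$. Applying
this definition to one variable at a time gives, for
$q\in\bC[z_1,\ldots,z_m]$,
\begin{equation}
\label{eq:hull}
|q(\zeta)|\le\max_{E_1\times\cdots\times E_m}|q|,
\qquad \zeta\in\pconv{E_1}\times\cdots\times\pconv{E_m}.
\end{equation}

\section{\texorpdfstring{$\bT^m$-invariant operators}{Tm-invariant operators}}
\label{sec:inv}

\subsection{Restriction to spheres}

The torus $\bT^m$ acts on $\bB^n$ by $tz=(t_1z_{(1)},\ldots,t_mz_{(m)})$. For a
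$\bT^m$-invariant $a\in L^\infty(\bB^n)$, define
$\widetilde a_\ka\in L^\infty(\bdS)$ by
\[
\widetilde a_\ka(\bdxi)=\int_\tau a(\bdr\bdxi)\,d\nu_\ka(\bdr).
\]

\begin{prop}
\label{prop:blocks}
The map $h\mapsto w_\ka^{1/2}h|_{\bdS}$ identifies $H_\ka$ unitarily with the
subspace $\cP_{\ka_1}(S_1)\otimes\cdots\otimes\cP_{\ka_m}(S_m)$ of $L^2(\bdS)$.
If $a$ is $\bT^m$-invariant, then $T_a=\bigoplus_\ka T_a|_{H_\ka}$, and
$T_a|_{H_\ka}$ is the compression to this subspace of multiplication by
$\widetilde a_\ka$.
\end{prop}

\begin{proof}
Let $g\in H_\ka$ and $h\in H_{\ka'}$. The substitution $z\mapsto tz$ gives
$\langle T_ag,h\rangle=t^{\ka-\ka'}\langle T_ag,h\rangle$ for all $t\in\bT^m$,
so this number vanishes unless $\ka=\ka'$. If $\ka=\ka'$, then
$(g\overline h)(\bdr\bdxi)=\bdr^{2\ka}(g\overline h)(\bdxi)$, and
\eqref{eq:polar} yields
\[
\langle T_ag,h\rangle
=w_\ka\int_{\bdS}\widetilde a_\ka\,g\,\overline h\,d\bdsig .
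\]
The case $a=1$ is the first assertion, and the general case is the second.
\end{proof}

\subsection{\texorpdfstring{The commutative $C^*$-algebra $\Tkqr$}{The commutative C-star algebra Tk-qr}}

A $k$-quasi-radial symbol has the form $a(\bdr\bdxi)=b(\bdr)$ with
$b\in L^\infty(\tau)$. By Proposition~\ref{prop:blocks}, its Toeplitz operator
acts on $H_\ka$ as the scalar $\gamma_b(\ka)=\int_\tau b\,d\nu_\ka$. The unital
$C^*$-algebra $\Tkqr$ generated by these operators thus consists of diagonal
operators $D_\gamma=\bigoplus_\ka\gamma(\ka)I_{H_\ka}$.

Put $X=M(\Tkqr)$, so that $\Tkqr\cong C(X)$, and write $\gamma$ also for the
Gelfand transform of $D_\gamma$. We regard $\ka\in\bN_0^m$ as the character
$D_\gamma\mapsto\gamma(\ka)$. Only the zero element of $C(X)$ vanishes at all
these points, so $\bN_0^m$ is dense in $X$. Limits as $\ka\to\mu$ are taken
along the sets $V\cap\bN_0^m$, where $V$ runs through the neighborhoods of
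$\mu\in X$. In particular, the value $\ka=\mu$ is allowed when $\mu\in\bN_0^m$.

\begin{lem}
\label{lem:omega}
Each coordinate $\ka\mapsto\ka_j$ extends to a continuous map
$\omega_j\colon X\to\bN_0\cup\{\infty\}$.
\end{lem}

\begin{proof}
Use $s=r_j^2/(1-\sum_{i\ne j}r_i^2)\in(0,1)$ as a variable on $\tau$ in place
of $r_j$. Then $\nu_\ka$ becomes a product measure whose $s$-factor is
proportional to $s^{k_j+\ka_j-1}(1-s)^\lambda\,ds$. Hence
\[
\gamma_s(\ka)=\phi(\ka_j),\qquad \phi(d)=\frac{k_j+d}{k_j+d+\lambda+1}.
\]
With $\phi(\infty)=1$, the map $\phi$ is a homeomorphism of
$\bN_0\cup\{\infty\}$ onto a compact set, which contains $\gamma_s(X)$ by
density. Take $\omega_j=\phi^{-1}\circ\gamma_s$.
\end{proof}

The level sets of $(\omega_1,\ldots,\omega_m)$ are the strata $M(\omega)$ of
\cite{RR26}.

\subsection{Continuous families of symbols}

As in \cite{RR26}, let $\contTm$ be the class of $\bT^m$-invariant symbols
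$a\in L^\infty(\bB^n)$ having a representative whose sections
$a^{\bdxi}(\bdr)=a(\bdr\bdxi)$ define a continuous map
$\bdS\ni\bdxi\mapsto a^{\bdxi}\in L^\infty(\tau)$. For such $a$ we extend the
definition of $\widetilde a_\ka$ by
\[
\widetilde a_\mu(\bdxi)=\gamma_{a^{\bdxi}}(\mu),\qquad \mu\in X,\ \bdxi\in\bdS .
\]

\begin{lem}
\label{lem:cont}
If $a\in\contTm$, then $\mu\mapsto\widetilde a_\mu$ is a continuous map from
$X$ into $C(\bdS)$.
\end{lem}

\begin{proof}
The linear map $b\mapsto\gamma_b$ is a contraction from $L^\infty(\tau)$ to
$C(X)$, so
\[
|\widetilde a_{\mu'}(\bdxi')-\widetilde a_\mu(\bdxi)|
\le\|a^{\bdxi'}-a^{\bdxi}\|_\infty
+|\gamma_{a^{\bdxi}}(\mu')-\gamma_{a^{\bdxi}}(\mu)| .
\]
Thus $\widetilde a_\mu(\bdxi)$ is jointly continuous on $X\times\bdS$. This
suffices because $\bdS$ is compact.
\end{proof}

\section{Operator algebras}
\label{sec:alg}

\subsection{Commutative Banach algebras}

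For $j=1,\ldots,m$, fix a symbol $c_j\in\contTm$ that is invariant under
\[
U(\bdk,j,\bT)=U(k_1)\times\cdots\times U(k_{j-1})\times\bT I_{k_j}\times
U(k_{j+1})\times\cdots\times U(k_m),
\]
and let $\Tkqrph=\cB(\Tkqr,T_{c_1},\ldots,T_{c_m})$.

For $a=c_j$, the continuous functions $\widetilde a_\ka$ are invariant under
this group by Fubini's theorem. By Lemma~\ref{lem:cont} and density, so is every
$\widetilde a_\mu$. Since $U(k_i)$ is transitive on $S_i$, we have
$\widetilde a_\mu(\bdxi)=\widehat c_{j,\mu}(\xi_j)$ for a $\bT$-invariant
function $\widehat c_{j,\mu}\in C(S_j)$. Proposition~\ref{prop:blocks} now gives
\begin{equation}
\label{eq:tensor}
T_{c_j}|_{H_\ka}=I\otimes\cdots\otimes B_{j,\ka}\otimes\cdots\otimes I,
\qquad B_{j,\ka}=A_{\ka_j}(\widehat c_{j,\ka}),
\end{equation}
with $B_{j,\ka}$ in the $j$th place, and Lemma~\ref{lem:cont} gives
\begin{equation}
\label{eq:freeze}
\|B_{j,\ka}-A_{\ka_j}(\widehat c_{j,\mu})\|
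\le\|\widehat c_{j,\ka}-\widehat c_{j,\mu}\|_\infty\longrightarrow0
\qquad(\ka\to\mu).
\end{equation}
By \eqref{eq:tensor} the generators of $\Tkqrph$ commute. Hence the finite sums
\begin{equation}
\label{eq:dense}
T=\sum_{\rho}D_{\gamma_\rho}T_{c_1}^{\rho_1}\cdots T_{c_m}^{\rho_m},
\qquad \rho\in\bN_0^m,\quad D_{\gamma_\rho}\in\Tkqr,
\end{equation}
form a dense subalgebra.

\subsection{\texorpdfstring{A kernel estimate for $\bT$-invariant symbols}{A kernel estimate for T-invariant symbols}}

The first part of the next proposition will produce the characters of
$\Tkqrph$, and the second will exclude all others.

\begin{prop}
\label{prop:kernel}
Let $S$ be the unit sphere of $\bC^k$ and let $f\in C(S)$ be $\bT$-invariant.
Then, as $d\to\infty$,
\begin{enumerate}
\item[\textup{(a)}] $\|(A_d(f)-f(\xi)I)u_{d,\xi}\|\to0$ for every $\xi\in S$;
\item[\textup{(b)}] $\|p(A_d(f))-A_d(p\circ f)\|\to0$ for every $p\in\bC[z]$.
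\end{enumerate}
\end{prop}

\begin{proof}
We first show that
\begin{equation}
\label{eq:delta}
\delta_d:=\sup_{\xi\in S}\int_S|f(\xi)-f(\eta)|\,|K_d(\xi,\eta)|\,d\sigma(\eta)
\longrightarrow0 .
\end{equation}
Put $e=\lfloor d/2\rfloor$. Since $2e\le d$, and $d+i\le2(e+i)$ for $i\ge1$,
formula \eqref{eq:moment} gives
\begin{equation}
\label{eq:L1}
\int_S|K_d(\xi,\eta)|\,d\sigma(\eta)
\le N_d\int_S|\langle\xi,\eta\rangle|^{2e}\,d\sigma(\eta)
=\frac{N_d}{N_e}\le2^{k-1}.
\end{equation}
Let $\varepsilon>0$. The function $f$ is uniformly continuous and
$\bT$-invariant, and
$\min_{t\in\bT}|\xi-t\eta|^2=2-2|\langle\xi,\eta\rangle|$. So there is
$\theta\in(0,1)$ such that $|f(\xi)-f(\eta)|\le\varepsilon$ whenever
$|\langle\xi,\eta\rangle|>\theta$. At all other pairs,
$|K_d(\xi,\eta)|\le N_d\theta^d$. Therefore
\[
\delta_d\le2^{k-1}\varepsilon+2\|f\|_\infty N_d\theta^d .
\]
As $N_d$ is a polynomial in $d$, this proves \eqref{eq:delta}.

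(a) We have
$|u_{d,\xi}(\eta)|^2=N_d|\langle\xi,\eta\rangle|^{2d}\le|K_d(\xi,\eta)|$, and
hence
\[
\|(A_d(f)-f(\xi)I)u_{d,\xi}\|^2\le\|(f-f(\xi))u_{d,\xi}\|^2
\le2\|f\|_\infty\delta_d .
\]

(b) The operator $P_dM_f-M_fP_d$ has the kernel
$(f(\eta)-f(\xi))K_d(\xi,\eta)$, so its norm is at most $\delta_d$ by the Schur
test. For each $\ell\in\bN_0$, it follows that
\[
A_d(f^\ell)A_d(f)-A_d(f^{\ell+1})
=P_dM_{f^\ell}(P_dM_f-M_fP_d)|_{\cP_d(S)}
\]
tends to zero in norm. Induction on $\ell$ gives (b) for $p(z)=z^\ell$, and
linearity gives the general case.
\end{proof}

\subsection{\texorpdfstring{Gelfand theory of $\Tkqrph$}{Gelfand theory of Tk-qr,ph}}

For $\mu\in X$, set
\[
D_j(\mu,c_j)=
\begin{cases}
\operatorname{sp}\big(A_d(\widehat c_{j,\mu})\big),
 &\text{if }\omega_j(\mu)=d\in\bN_0,\\
\widehat c_{j,\mu}(S_j),&\text{if }\omega_j(\mu)=\infty.
\end{cases}
\]
These are the sets of \cite{RR26}. There, $A_d(f)$ is replaced by the Toeplitz
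operator with symbol $f(z/|z|)$ on $\cA_0^2(\bB^{k_j})$, restricted to the
homogeneous polynomials of degree $d$. The two operators are unitarily
equivalent by Proposition~\ref{prop:blocks} with a single block and $\lambda=0$.

\begin{thm}[{\cite[Theorem~4.15]{RR26}}]
\label{thm:main}
Let $c_j\in\contTm$ be $U(\bdk,j,\bT)$-invariant for $j=1,\ldots,m$. The map
$\psi\mapsto(\psi|_{\Tkqr},\psi(T_{c_1}),\ldots,\psi(T_{c_m}))$ is a
homeomorphism of $M(\Tkqrph)$ onto the subset
\begin{equation}
\label{eq:spectrum}
\bigcup_{\mu\in X}\{\mu\}\times\pconv{D_1(\mu,c_1)}\times\cdots\times
\pconv{D_m(\mu,c_m)}
\end{equation}
of $X\times\bC^m$. The Gelfand transform of the operator \eqref{eq:dense} is the
function $(\mu,\zeta)\mapsto\sum_\rho\gamma_\rho(\mu)\zeta^\rho$.
\end{thm}

\begin{proof}
A character with image $(\mu,\zeta)$ takes the value
$\sum_\rho\gamma_\rho(\mu)\zeta^\rho$ at \eqref{eq:dense}. This gives the last
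assertion and, by density, injectivity. The map is continuous from a compact
space to a Hausdorff space, so only its image remains to be found. Fix
$\mu\in X$, and abbreviate $f_j=\widehat c_{j,\mu}$ and $D_j=D_j(\mu,c_j)$. By
Lemma~\ref{lem:omega}, as $\ka\to\mu$ the coordinate $\ka_j$ eventually equals
$\omega_j(\mu)$ if this is finite, and tends to infinity otherwise.

\medskip
\noindent\emph{The image is contained in \eqref{eq:spectrum}.}
Let $\psi$ be a character with image $(\mu,\zeta)$, and let $p\in\bC[z]$. Given
a neighborhood $V$ of $\mu$, choose a continuous $\gamma\colon X\to[0,1]$ with
$\gamma(\mu)=1$ and $\gamma=0$ outside $V$. Characters are contractive, so
\eqref{eq:tensor} gives
\begin{equation}
\label{eq:cutoff}
|p(\zeta_j)|=|\psi(D_\gamma\,p(T_{c_j}))|\le\|D_\gamma\,p(T_{c_j})\|
\le\sup_{\ka\in V\cap\bN_0^m}\|p(B_{j,\ka})\| .
\end{equation}
On operators of norm at most $\|c_j\|_\infty$, the map $B\mapsto p(B)$ is
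Lipschitz with a constant independent of the space. Shrinking $V$ and using
\eqref{eq:freeze}, we get
\[
|p(\zeta_j)|\le\limsup_{\ka\to\mu}\|p(A_{\ka_j}(f_j))\| .
\]
If $\omega_j(\mu)=d$ is finite, let $p$ be the characteristic polynomial of
$A_d(f_j)$. The right side is then zero, so $\zeta_j\in D_j$. If
$\omega_j(\mu)=\infty$, Proposition~\ref{prop:kernel}(b) bounds the right side
by $\|p\circ f_j\|_\infty=\max_{D_j}|p|$ for every $p$. In both cases
$\zeta_j\in\pconv{D_j}$.

\medskip
\noindent\emph{The image contains \eqref{eq:spectrum}.}
First let $\zeta\in D_1\times\cdots\times D_m$. For $\ka$ near $\mu$, choose
unit vectors $h_{j,\ka}\in\cP_{\ka_j}(S_j)$ as follows. If $\omega_j(\mu)=d$ is
finite, take an eigenvector of $A_d(f_j)$ with eigenvalue $\zeta_j$. Otherwise,
write $\zeta_j=f_j(\xi_j)$ and take $u_{\ka_j,\xi_j}$. Put
$h_\ka=h_{1,\ka}\otimes\cdots\otimes h_{m,\ka}\in H_\ka$. By \eqref{eq:tensor},
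\eqref{eq:freeze}, Proposition~\ref{prop:kernel}(a) and the continuity of
$\gamma$,
\[
\|T_{c_j}h_\ka-\zeta_jh_\ka\|\to0,\qquad
\|D_\gamma h_\ka-\gamma(\mu)h_\ka\|\to0\qquad(\ka\to\mu)
\]
for all $j$ and all $D_\gamma\in\Tkqr$. Such relations pass to sums and
products. Thus, for $T$ as in \eqref{eq:dense} and
$q(z)=\sum_\rho\gamma_\rho(\mu)z^\rho$, we have
$\|Th_\ka-q(\zeta)h_\ka\|\to0$. Since $\|h_\ka\|=1$,
\[
|q(\zeta)|\le\|T\| .
\]
By \eqref{eq:hull}, this inequality persists for every
$\zeta\in\pconv{D_1}\times\cdots\times\pconv{D_m}$. It holds for each
representation of $T$ in the form \eqref{eq:dense}, so $T\mapsto q(\zeta)$ is a
well-defined bounded linear functional on a dense subalgebra. This functional is
unital and multiplicative, and it extends to a character of $\Tkqrph$ with image
$(\mu,\zeta)$.
\end{proof}

\subsection{Final remarks}

The proof did not use the polyball model or the local quotient algebras of
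\cite{RR26}, but both can be recovered from it.

\begin{rem}
The proof of Proposition~\ref{prop:blocks} applies equally to Lebesgue measure
on $\bB^{k_1}\times\cdots\times\bB^{k_m}$. On that polyball, the symbol
$\bdr\bdxi\mapsto\widetilde a_\ka(\bdxi)$ is its own radial average. Its
Toeplitz operator and $T_a$ therefore have the same matrix in the respective
normalized monomials of $H_\ka$. This is the decomposition of
\cite[Theorem~3.3]{RR26}.
\end{rem}

\begin{rem}
Let $\cJ$ be the closed ideal of $\cB(\Tkqr,T_{c_j})$ generated by the
$D_\gamma$ with $\gamma(\mu)=0$. The submultiplicative seminorm
$\limsup_{\ka\to\mu}\|T|_{H_\ka}\|$ is at most $\|T\|$ and vanishes on these
generators, so it is at most $\|T+\cJ\|$. Equality holds because
$T-D_\gamma T\in\cJ$ for the cutoffs in \eqref{eq:cutoff}. Hence
\eqref{eq:freeze} and the two parts of Proposition~\ref{prop:kernel} give
\[
\|p(T_{c_j})+\cJ\|=
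\begin{cases}
\|p(A_d(\widehat c_{j,\mu}))\|,&\text{if }\omega_j(\mu)=d\in\bN_0,\\
\|p\circ\widehat c_{j,\mu}\|_\infty,&\text{if }\omega_j(\mu)=\infty.
\end{cases}
\]
These classes are dense in the quotient, which is therefore isometrically
isomorphic to $\cB(A_d(\widehat c_{j,\mu}))$ or to
$\cB(\widehat c_{j,\mu})\subset C(S_j)$. These are the local algebras of
\cite[Theorems~4.11 and~4.12]{RR26}, where the second one is realized inside a
Calkin algebra.
\end{rem}

\end{document}
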